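\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{A-\arabic{assumption}}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bOmega}{\boldsymbol{\Omega}}
\newcommand{\bSigma}{\boldsymbol{\Sigma}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bM}{\mathbf{M}}
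\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\wmin}{w_{\min}}
\newcommand{\wmax}{w_{\max}}

\title{Short Proofs for the Smallest Eigenvalue and the Spectrum of Generally Correlated Gaussian Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper concerns the Gram matrix of a large complex Gaussian matrix whose columns are independent and centered, each with its own covariance. Kammoun and Alouini showed that, almost surely, its eigenvalues avoid the gaps in the support of a deterministic measure and its smallest eigenvalue stays away from zero. We give short proofs of these results under the same assumptions. The absence of outliers is obtained by comparing two independent copies of the matrix with one matrix of twice the size. The support is located by the Cauchy--Schwarz inequality, which also yields the optimal lower bound on the smallest eigenvalue. If the optimal constant is not needed, a single Gaussian integral suffices.
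\end{abstract}

\section{Introduction}

Consider an $N\times n$ random matrix $\bSigma_n$ and its Gram matrix $\bW=\frac1n\bSigma_n\bSigma_n^*$. If the entries are independent standard Gaussian variables and $N/n\to c\in(0,1)$, the eigenvalue distribution of $\bW$ tends to a law with support $[(1-\sqrt c)^2,(1+\sqrt c)^2]$ \cite{MP}. Weak convergence does not control individual eigenvalues, and separate arguments were needed to show that the extreme ones converge to the ends of this interval \cite{Geman,Silverstein,BaiYin}. For more elaborate models the support is seldom explicit, and one proves instead that its gaps contain no eigenvalue. This was done in \cite{BaiSilverstein} for columns with a common covariance, and in \cite{VLM}, by the method of Haagerup and Thorbj{\o}rnsen \cite{HT}, for non-centered Gaussian matrices.

In the generally correlated model, each column has its own covariance. Wagner et al.\ \cite{Wagner} found a deterministic approximation $\mu_N$ of the eigenvalue distribution. Kammoun and Alouini \cite{KA} then proved that the support of $\mu_N$ avoids the origin and that there are no outliers, and concluded that the smallest eigenvalue is bounded away from zero. They were motivated by two applications.

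\paragraph{Multi-user channels}
The columns of $\bSigma_n$ are the channels of users with different scattering environments. Zero-forcing precoding inverts $\bW$, so its analysis requires a bound on $\|\bW^{-1}\|$.

\paragraph{Robust estimation}
A Gaussian signal observed in compound Gaussian noise is, given the noise amplitudes, Gaussian with a covariance that changes from sample to sample. The study of robust scatter estimators then calls for a bound of the same kind.

\medskip
The proof in \cite{KA} follows \cite{VLM}. It compares the expected resolvent with an intermediate deterministic matrix, and then establishes the stability of a system of $n$ equations near the real axis. The origin is treated with interference functions and the implicit function theorem. Zhuang et al.\ \cite{Zhuang} have extended the absence of outliers to non-centered and non-Gaussian columns, also by resolvent methods. A different route is offered by Bandeira, Boedihardjo and van Handel \cite{BBvH}, who confine the spectrum of an arbitrary self-adjoint Gaussian matrix near that of an operator from free probability. Their proof uses asymptotic freeness, high moments of the resolvent and trace inequalities for crossings. Finally, a lower bound on the smallest eigenvalue with a non-optimal constant is within reach of the classical combination of a small-ball estimate, a net and an operator norm bound (see, e.g., \cite{LPRT}).

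We give three short arguments, each independent of the other two.
\begin{itemize}
\item \emph{No outliers} (Theorem~\ref{th:no}). Doubling the size of the model leaves $\mu_N$ unchanged. Along a Gaussian path from the doubled model to two independent copies of the original, the derivative of a linear statistic involves products of two factors, both centered by symmetry. The Poincar\'e inequality bounds these products, and repeated doubling gives a geometric series. No stability analysis near the spectrum, crossing estimate or free probability is needed.
\item \emph{The support} (Theorem~\ref{th:support}). The Cauchy--Schwarz inequality, applied to the equations defining $\mu_N$, places the support between rescaled Marchenko--Pastur edges.
\item \emph{The smallest eigenvalue directly} (Proposition~\ref{prop:direct}). Estimating one Gaussian integral in two ways shows that it is bounded away from zero, without nets, operator norm bounds or $\mu_N$. A reader interested only in this conclusion needs only the model and that proposition.
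\end{itemize}

Several of the ideas are borrowed. The closest work is \cite{BBvH}, which interpolates between independent copies of a Gaussian matrix and an enlarged model. The comparison of a system with two independent subsystems is that of Guerra and Toninelli \cite{GT} for spin glasses. Fourier inversion and Duhamel's formula are used along a matrix interpolation by Collins, Guionnet and Parraud \cite{CGP}, and outliers are counted with smooth test functions in \cite{HT}. Averaging over directions in place of a net goes back to the PAC-Bayesian bounds on the smallest eigenvalue in \cite{Oliveira,Mourtada}.

\section{Problem statement and known results}

Let $\bSigma_n=[\bxi_1,\dots,\bxi_n]$, where the $\bxi_j\sim\mathcal{CN}(0,\bOmega_j)$ are independent circularly symmetric Gaussian vectors in $\C^N$. The integer $n>N$ and the covariances $\bOmega_j$ depend on $N$, and $c_N=N/n$. The assumptions are those of \cite{KA}.

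\begin{assumption}\label{as:regime}
$0<\liminf c_N\le \bar c:=\limsup c_N<1$.
\end{assumption}

\begin{assumption}\label{as:cov}
There are constants $0<\wmin\le\wmax<\infty$ such that $\wmin\bI_N\preceq\bOmega_j\preceq\wmax\bI_N$ for all $j$ and $N$.
\end{assumption}

We put $\bX=n^{-1/2}\bSigma_n$ and write $\lambda_1\le\dots\le\lambda_N$ for the eigenvalues of $\bW=\bX\bX^*$. Traces are not normalized. The Euclidean and operator norms are denoted by $\|\cdot\|$, and the Frobenius norm by $\|\cdot\|_F$.

The Stieltjes transform (ST) of a finite measure $\mu$ is $z\mapsto\int(\lambda-z)^{-1}d\mu(\lambda)$. By \cite{Wagner}, the system
\begin{equation}\label{eq:system}
\delta_j(z)=\frac1n\tr\bOmega_j\bT(z),\qquad
\bT(z)=\Bigg(\frac1n\sum_{j=1}^n\frac{\bOmega_j}{1+\delta_j(z)}-z\bI_N\Bigg)^{-1},\qquad z\in\C\setminus\R_+,
\end{equation}
has a unique solution in which the $\delta_j$ are STs of finite non-negative measures on $\R_+$, and $m_N=\frac1N\tr\bT$ is the ST of a probability measure $\mu_N$ on $\R_+$. Let $\mathcal S_N$ be the support of $\mu_N$. This definition is all that we take from the literature on the model. The textbook facts on Gaussian vectors that we use are stated in Appendix~\ref{app:prelim}.

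\section{Main results}

Assumptions \ref{as:regime} and \ref{as:cov} are in force throughout. The first result contains \cite[Theorem~1]{KA}, with a gap at the origin that is explicit and uniform in $N$.

\begin{theorem}\label{th:support}
For every $N$,
\[
\mathcal S_N\subset\big[\wmin(1-\sqrt{c_N})^2,\ \wmax(1+\sqrt{c_N})^2\big].
\]
In particular, there is $\epsilon>0$, independent of $N$, such that $[0,\epsilon]\cap\mathcal S_N=\varnothing$.
\end{theorem}

The proof is in Appendix~\ref{app:support}. The second result is \cite[Theorem~2]{KA}, together with an exponential bound on the probability.

\begin{theorem}\label{th:no}
Let $a\le b$ and $\epsilon>0$ be such that $(a-\epsilon,b+\epsilon)\cap\mathcal S_N=\varnothing$ for all large $N$. Then there is $\kappa>0$ such that, for all large $N$,
\[
\PP\big(\bW\text{ has an eigenvalue in }[a,b]\big)\le e^{-\kappa n}.
\]
Hence, almost surely, $[a,b]$ contains no eigenvalue of $\bW$ for all large $N$.
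\end{theorem}

The proof rests on the following estimate, established in Section~\ref{sec:approx}.

\begin{proposition}\label{prop:approx}
For every $\psi\in\mathcal C_c^\infty(\R,\R)$ there is a constant $C_\psi$, depending only on $\psi$, such that
\[
\Big|\E\tr\psi(\bW)-N\int\psi\,d\mu_N\Big|\le\frac{C_\psi\wmax^2}{\sqrt n}.
\]
\end{proposition}

The corresponding intermediate estimate in \cite{KA} has the smaller error $O(1/n)$. We do not need that rate: by Gaussian concentration, any error below $1/2$ is enough.

\begin{proof}[Proof of Theorem~\ref{th:no}]
Let $\mathcal K=\{s\ge0:s^2\in[a,b]\}$. This set is compact, and we may assume it is not empty. Choose $\rho>0$ such that $\dist(s,\mathcal K)<\rho$ implies $s^2\in[a-\epsilon/2,b+\epsilon/2]$, and define
\[
d(\bX)=\min_{1\le i\le N}\dist\big(\sqrt{\lambda_i},\mathcal K\big).
\]
We must bound $\PP(d(\bX)=0)$. Take a smooth $\psi\ge0$, supported in $(a-\epsilon,b+\epsilon)$ and equal to $1$ on $[a-\epsilon/2,b+\epsilon/2]$. For large $N$ we have $\int\psi\,d\mu_N=0$, and Proposition~\ref{prop:approx} gives
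\[
\PP\big(d(\bX)<\rho\big)\le\E\tr\psi(\bW)<\tfrac12 .
\]
So every median of $d(\bX)$ is at least $\rho$. By Weyl's inequality for singular values, $d$ is $1$-Lipschitz for the Frobenius norm. The covariance of $\bX$, viewed as a vector, has norm at most $\wmax/n$. Therefore \eqref{eq:conc} gives $\PP(d(\bX)=0)\le e^{-n\rho^2/\wmax}$. The last assertion follows from the Borel--Cantelli lemma.
\end{proof}

Applying Theorems~\ref{th:support} and~\ref{th:no} to $[0,b]$, for each rational $b\in(0,\wmin(1-\sqrt{\bar c})^2)$, we obtain the conclusion of \cite{KA} in a sharp form.

\begin{corollary}\label{cor:smallest}
Almost surely, $\liminf_{N\to\infty}\lambda_1\ge\wmin(1-\sqrt{\bar c})^2>0$.
\end{corollary}

The constant cannot be improved, as the Marchenko--Pastur law shows for $\bOmega_j=\wmin\bI_N$. Positivity alone has the following direct proof, which uses nothing else in this paper.

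\begin{proposition}\label{prop:direct}
For every $t>0$,
\begin{equation}\label{eq:direct}
\PP(\lambda_1\le t)\le Ne^{2n}\Big(\frac{2\wmax}{\wmin}\Big)^{N}\Big(\frac{t}{\wmin}\Big)^{n-N}+\frac1{Nn}.
\end{equation}
Consequently, there is a constant $t>0$ such that, almost surely, $\lambda_1>t$ for all large $N$.
\end{proposition}

\begin{proof}
Consider the Lebesgue integral
\[
J=\pi^{-N}\int_{\{\bv\in\C^N:\ \|\bv\|^2\ge1/t\}}e^{-n\bv^*\bW\bv}\,d\bv .
\]
The sum $n\bv^*\bW\bv=\sum_j|\bxi_j^*\bv|^2$ has independent exponential terms, so
$\E e^{-n\bv^*\bW\bv}=\prod_j(1+\bv^*\bOmega_j\bv)^{-1}\le(\wmin\|\bv\|^2)^{-n}$.
Integrating in the variable $r=\|\bv\|^2$,
\[
\E J\le\frac{\wmin^{-n}}{(N-1)!}\int_{1/t}^\infty r^{N-1-n}\,dr\le\frac{\wmin^{-n}\,t^{n-N}}{(N-1)!}.
\]
Now write $\bv$ in an eigenbasis of $\bW$ and keep only the region $|v_1|^2\ge1/t$. The integral factorizes, and the arithmetic--geometric mean inequality gives
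\[
J\ge\frac{e^{-n\lambda_1/t}}{n^N\lambda_1\cdots\lambda_N}\ge e^{-n\lambda_1/t}\Big(\frac nN\tr\bW\Big)^{-N}.
\]
Thus $J\ge e^{-n}(2n\wmax)^{-N}$ on the event $\{\lambda_1\le t,\ \tr\bW\le2N\wmax\}$. By Markov's inequality and $n^N/N!\le e^n$, the probability of this event is at most the first term of \eqref{eq:direct}. Moreover, $\tr\bW$ has mean at most $N\wmax$ and variance $n^{-2}\sum_j\tr\bOmega_j^2\le N\wmax^2/n$. Chebyshev's inequality gives $\PP(\tr\bW>2N\wmax)\le1/(Nn)$, and \eqref{eq:direct} follows.

Since $n-N\ge(1-\bar c)n/2$ for large $N$, a small enough constant $t$ makes the first term at most $Ne^{-n}$. The Borel--Cantelli lemma concludes the proof.
\end{proof}

\section{Approximation rule}\label{sec:approx}

This section proves Proposition~\ref{prop:approx}. The dimensions $N,n$ and the matrices $\bOmega_j$ are fixed. For $k\ge1$, define the $kN\times kn$ block matrix
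\[
\bX^{(k)}=\frac1{\sqrt k}\,[\bX_{pq}]_{p,q=1}^k,
\]
where the $\bX_{pq}$ are independent copies of $\bX$. Its columns are independent, with covariances $\frac1{kn}\bI_k\otimes\bOmega_j$, each index $j$ occurring $k$ times. So $\bX^{(k)}$ is again a matrix of our model, with dimensions $kN,kn$ and the same bound $\wmax$. For $u\ge0$ and any matrix $\bY$, put
\[
F_u(\bY)=\tr\cos\big(u\sqrt{\bY\bY^*}\big).
\]
We first compare $\E F_u(\bX^{(2)})$ with $2\,\E F_u(\bX)$, and then iterate.

\subsection{Control of one doubling}

\begin{lemma}\label{lem:double}
For every $u\ge0$,
\[
\big|\E F_u(\bX^{(2)})-2\,\E F_u(\bX)\big|\le\frac{\wmax^2u^4}{12\sqrt n}.
\]
\end{lemma}

\begin{proof}
We begin with the derivatives of $F_u$. For a $2N\times2n$ matrix $\bY$ and $s\ge0$, let
\[
\bH=\begin{bmatrix}0&\bY\\ \bY^*&0\end{bmatrix},\qquad\bU(s)=e^{\imath s\bH}.
\]
The diagonal blocks of the unitary matrix $\bU(s)$ are the Hermitian matrices $\bM(s)=\cos(s\sqrt{\bY\bY^*})$ and $\widetilde\bM(s)=\cos(s\sqrt{\bY^*\bY})$. Hence $F_u(\bY)=\frac12\tr\bU(u)-(n-N)$. Duhamel's formula reads
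\begin{equation}\label{eq:duhamel}
d\bU(s)=\imath\int_0^s\bU(s-r)\,(d\bH)\,\bU(r)\,dr,
\qquad\text{whence}\qquad
\|d\bU(s)\|_F\le\sqrt2\,s\,\|d\bY\|_F .
\end{equation}
It shows that the derivatives of $F_u$ of each order are bounded, and that $\partial F_u/\partial Y_{p\ell}=\frac{\imath u}2[\bU(u)]_{2N+\ell,\,p}$. Using it a second time,
\begin{equation}\label{eq:hessian}
\frac{\partial^2F_u}{\partial Y_{p\ell}\,\partial\overline Y_{q\ell}}
=-\frac u2\int_0^u[\bM(s)]_{qp}\,[\widetilde\bM(u-s)]_{\ell\ell}\,ds .
\end{equation}

We evaluate these quantities along the path
\[
\bY_t=\frac1{\sqrt2}\begin{bmatrix}\sqrt{1+t}\,\bX_{11}&\sqrt{1-t}\,\bX_{12}\\ \sqrt{1-t}\,\bX_{21}&\sqrt{1+t}\,\bX_{22}\end{bmatrix},\qquad0\le t\le1,
\]
which joins $\bY_0=\bX^{(2)}$ to $\bY_1=\diag(\bX_{11},\bX_{22})$. Note that $\E F_u(\bY_1)=2\,\E F_u(\bX)$. The columns of $\bY_t$ are independent, and their covariances are affine in $t$ with norm at most $\wmax/n$. The covariances of columns $j$ and $n+j$ have derivatives $\bD_j/(2n)$ and $-\bD_j/(2n)$, where $\bD_j=\diag(\bOmega_j,-\bOmega_j)$. The interpolation formula \eqref{eq:interp} and \eqref{eq:hessian} therefore give
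\begin{equation}\label{eq:derivative}
\frac d{dt}\E F_u(\bY_t)=-\frac u{4n}\sum_{j=1}^n\int_0^u\E\big[\alpha_j(s)\,\beta_j(u-s)\big]\,ds,
\end{equation}
with the real random variables
\[
\alpha_j(s)=\tr\bD_j\bM(s),\qquad\beta_j(s)=[\widetilde\bM(s)]_{jj}-[\widetilde\bM(s)]_{n+j,\,n+j}.
\]

The key point is that \emph{both factors are centered}. Indeed, exchanging the two block rows of $\bY_t$ and also its two block columns preserves its law, and changes the signs of $\alpha_j$ and $\beta_j$.

Each factor has the form $\tr\bA\bU(s)$ with $\bA$ deterministic, where $\|\bA\|_F^2\le2N\wmax^2$ for $\alpha_j$ and $\|\bA\|_F^2=2$ for $\beta_j$. By \eqref{eq:duhamel}, such a function of $\bY$ is $\sqrt2\,s\|\bA\|_F$-Lipschitz. The Poincar\'e inequality \eqref{eq:poincare} bounds its variance by $\wmax s^2\|\bA\|_F^2/n$. As $N\le n$,
\[
\E\,\alpha_j(s)^2\le2\wmax^3s^2,\qquad\E\,\beta_j(s)^2\le\frac{2\wmax s^2}n .
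\]
Applying the Cauchy--Schwarz inequality in \eqref{eq:derivative}, we obtain
\[
\Big|\frac d{dt}\E F_u(\bY_t)\Big|\le\frac u4\cdot\frac{2\wmax^2}{\sqrt n}\int_0^us(u-s)\,ds=\frac{\wmax^2u^4}{12\sqrt n}.
\]
It remains to integrate over $t\in(0,1)$.
\end{proof}

\subsection{Control of repeated doublings}

Let $\nu_k$ be the expected empirical eigenvalue distribution of $\bX^{(k)}\bX^{(k)*}$. We need its limit, but no rate of convergence.

\begin{lemma}\label{lem:limit}
As $k\to\infty$ with $N$ and $n$ fixed, $\nu_k\to\mu_N$ weakly.
\end{lemma}

This is a special case of the weak convergence theorem of \cite{Wagner}, because $\bI_k\otimes\bT$ solves the system \eqref{eq:system} associated with $\bX^{(k)}$. A direct proof is included in Appendix~\ref{app:limit}.

\begin{proof}[Proof of Proposition~\ref{prop:approx}]
Put $g_k(u)=\frac1k\E F_u(\bX^{(k)})=N\int\cos(u\sqrt\lambda)\,d\nu_k(\lambda)$. Doubling $\bX^{(k)}$ produces a matrix with the law of $\bX^{(2k)}$. Lemma~\ref{lem:double}, applied to $\bX^{(k)}$, thus gives
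\[
|g_{2k}(u)-g_k(u)|\le\frac1{2k}\cdot\frac{\wmax^2u^4}{12\sqrt{kn}} .
\]
Summing over $k=1,2,4,\dots$ and using Lemma~\ref{lem:limit}, we get
\begin{equation}\label{eq:cos}
\Big|\E\tr\cos\big(u\sqrt\bW\big)-N\int\cos\big(u\sqrt\lambda\big)\,d\mu_N(\lambda)\Big|\le\frac{\wmax^2u^4}{12\sqrt n}.
\end{equation}
The function $s\mapsto\psi(s^2)$ is even, smooth and compactly supported. By Fourier inversion, there is a rapidly decreasing function $h$ such that $\psi(\lambda)=\int_0^\infty h(u)\cos(u\sqrt\lambda)\,du$ for all $\lambda\ge0$. Fubini's theorem and \eqref{eq:cos} now give the result, with $C_\psi=\frac1{12}\int_0^\infty u^4|h(u)|\,du$.
\end{proof}

\appendices

\section{Preliminaries}\label{app:prelim}

Let $\by\sim\mathcal{CN}(0,\bC)$ with $\|\bC\|\le\sigma^2$. Derivatives are taken in the Wirtinger sense.

\emph{Integration by parts and interpolation.} If $f$ is smooth, and $f$ and its derivatives have polynomial growth, then
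\begin{equation}\label{eq:ibp}
\E[y_pf(\by)]=\sum_q[\bC]_{pq}\,\E\frac{\partial f}{\partial\bar y_q}(\by).
\end{equation}
If $\by_t\sim\mathcal{CN}(0,(1-t)\bC_0+t\bC_1)$, then for $0<t<1$,
\begin{equation}\label{eq:interp}
\frac d{dt}\E f(\by_t)=\sum_{p,q}[\bC_1-\bC_0]_{pq}\,\E\frac{\partial^2f}{\partial y_p\,\partial\bar y_q}(\by_t).
\end{equation}
To see this, write $\by_t=\sqrt{1-t}\,\by_0+\sqrt t\,\by_1$ with $\by_0,\by_1$ independent, differentiate, and apply \eqref{eq:ibp} and its conjugate.

\emph{Poincar\'e inequality and concentration.} If $f$ is real and $L$-Lipschitz, and $M$ is a median of $f(\by)$, then
\begin{align}
\var f(\by)&\le\sigma^2L^2/2,\label{eq:poincare}\\
\PP\big(f(\by)\le M-r\big)&\le e^{-r^2/(\sigma^2L^2)},\qquad r>0.\label{eq:conc}
\end{align}
These are the usual inequalities for a standard real Gaussian vector \cite[Chapters 3 and 10]{BLM}, of which $\by$ is the image under a linear map of norm at most $\sigma/\sqrt2$.

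\section{Proof of Theorem~\ref{th:support}}\label{app:support}

Fix $z=x+\imath\eta$ with $\eta>0$, and abbreviate $c=c_N$, $m=m_N(z)$, $\bT=\bT(z)$ and $r_j=1/(1+\delta_j(z))$. For a matrix, write $\Im\bA=(\bA-\bA^*)/(2\imath)$. Since $\Im\delta_j\ge0$, the matrix
\[
\bK=-\Im(\bT^{-1})=\eta\bI_N+\frac1n\sum_j|r_j|^2(\Im\delta_j)\,\bOmega_j
\]
is positive definite. From $\Im\bT=\bT\bK\bT^*$ we get $\Im\delta_j=\frac1n\tr\bOmega_j\bT\bK\bT^*$ and $c\,\Im m=\frac1n\tr\bT\bK\bT^*$. Hence
\begin{equation}\label{eq:imdelta}
\wmin\,c\,\Im m\le\Im\delta_j\le\wmax\,c\,\Im m .
\end{equation}

The Cauchy--Schwarz inequality, applied to $\delta_j=\frac1n\tr\big[(\bOmega_j^{1/2}\bT\bK^{1/2})(\bK^{-1/2}\bOmega_j^{1/2})\big]$, gives
$|\delta_j|^2\le(\Im\delta_j)\,\frac1n\tr\bOmega_j\bK^{-1}$.
As $1-r_j=r_j\delta_j$, it follows that
\[
\frac1n\sum_j|1-r_j|^2\le\frac1n\tr\big[(\bK-\eta\bI_N)\bK^{-1}\big]\le c .
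\]
By the triangle inequality in $\C^n$,
\begin{equation}\label{eq:r}
(1-\sqrt c)^2\le\frac1n\sum_j|r_j|^2\le(1+\sqrt c)^2 .
\end{equation}

Next, the trace of $\bT^{-1}\bT=\bI_N$ gives $c(1+zm)=\frac1n\sum_jr_j\delta_j=1-\frac1n\sum_jr_j$. Taking imaginary parts,
\[
c\,\Im(zm)=\frac1n\sum_j|r_j|^2\,\Im\delta_j .
\]
Put $E_-=\wmin(1-\sqrt c)^2$ and $E_+=\wmax(1+\sqrt c)^2$. By \eqref{eq:imdelta} and \eqref{eq:r}, we have $E_-\Im m\le\Im(zm)\le E_+\Im m$. The first inequality says that
\[
\int\frac{\eta}{(\lambda-x)^2+\eta^2}\,(\lambda-E_-)\,d\mu_N(\lambda)\ge0\qquad\text{for all }x\in\R,\ \eta>0 .
\]
Integrate in $x$ against a continuous, compactly supported $f\ge0$, and let $\eta\downarrow0$. The Poisson integral of $f$ tends to $f(\lambda)$ and is $O(1/(1+\lambda^2))$ uniformly in $\eta\le1$. Dominated convergence gives $\int f(\lambda)(\lambda-E_-)\,d\mu_N(\lambda)\ge0$ for every such $f$, so $\mu_N$ has no mass below $E_-$. In the same way, the second inequality shows that it has no mass above $E_+$. The last assertion of the theorem holds because $\sup_Nc_N<1$. \qed

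\section{Proof of Lemma~\ref{lem:limit}}\label{app:limit}

We use the standard resolvent computation far from the spectrum, where \eqref{eq:system} is a contraction. Fix $x>\wmax$. For $N\times N$ matrices $\bG\succeq0$, define
\[
\Phi(\bG)=\Bigg(x\bI_N+\frac1n\sum_j\frac{\bOmega_j}{1+\frac1n\tr\bOmega_j\bG}\Bigg)^{-1}.
\]
Then $\|\Phi(\bG)\|\le1/x$, and the resolvent identity gives $\|\Phi(\bG)-\Phi(\bG')\|\le(\wmax/x)^2\|\bG-\bG'\|$. By \eqref{eq:system}, $\bT(-x)\succeq0$ is a fixed point of $\Phi$.

For a $kN\times kN$ matrix, let $\langle\cdot\rangle$ denote the average of its $k$ diagonal blocks of size $N\times N$. Put
\[
\bQ=\big(\bX^{(k)}\bX^{(k)*}+x\bI_{kN}\big)^{-1},\qquad\bG_k=\E\langle\bQ\rangle,\qquad\gamma_j=\frac1n\tr\bOmega_j\langle\bQ\rangle\ge0 .
\]
Let $\bS_j$ be the sum of $\by\by^*$ over the $k$ columns $\by$ of $\bX^{(k)}$ with indices $j,n+j,\dots,(k-1)n+j$. For such a column, $\partial Q_{pi}/\partial\bar y_q=-[\bQ\by]_pQ_{qi}$, so \eqref{eq:ibp} gives
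$\E[(1+\gamma_j)\bQ\by\by^*]=\frac1{kn}\E[\bQ](\bI_k\otimes\bOmega_j)$.
Therefore
\begin{equation}\label{eq:loop}
\E\big[(1+\gamma_j)\langle\bQ\bS_j\rangle\big]=\frac1n\bG_k\bOmega_j .
\end{equation}

Since $\|\bQ\|\le1/x$ and $\|\bQ\bX^{(k)}\|\le1/(2\sqrt x)$, the map $\bX^{(k)}\mapsto\bQ$ is $x^{-3/2}$-Lipschitz for the Frobenius norm. Hence $\var\gamma_j=O(k^{-2})$ by \eqref{eq:poincare}. Also, $\|\langle\bQ\bS_j\rangle\|\le\tr\bS_j/(kx)$, which is bounded in $L^2$ uniformly in $k$. So we may replace $\gamma_j$ in \eqref{eq:loop} by its mean $\frac1n\tr\bOmega_j\bG_k$, with an error $o(1)$. Divide by $1+\E\gamma_j$ and sum over $j$. As $\sum_j\bQ\bS_j=\bI_{kN}-x\bQ$, we find
\[
\bI_N-x\bG_k=\bG_k\,\frac1n\sum_j\frac{\bOmega_j}{1+\frac1n\tr\bOmega_j\bG_k}+o(1).
\]
Thus $\bG_k=\Phi(\bG_k)+o(1)$, and the contraction property forces $\bG_k\to\bT(-x)$.

Taking traces, the ST of $\nu_k$ converges to $m_N$ on $(-\infty,-\wmax)$. By analytic continuation, every vague limit point of $(\nu_k)$ has ST $m_N$, and so equals $\mu_N$. Since $\mu_N$ is a probability measure, the convergence is weak. \qed

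\end{document}
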